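# Small ε-nets by counting births and deaths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson and Varadarajan proved that if the complement of the union of $r$ random objects decomposes into an expected $f(r)\ge r$ locally defined regions, then the objects have a $1/r$-net of size $O(f(r))$. We prove this from first principles in under a page. Scan the objects in random order, and keep those that cover a new heavy point. Each kept object destroys a region with many conflicts. After $O(r)$ steps, such regions are destroyed at least twice as fast as they are created. The proof uses no ε-net theorem, no moment or tail bound, and no packing lemma. It also gives the sharper bound $O(r\log(2+f(r)/r))$ of Aronov, Ezra and Sharir, and the application to set cover.

## 1. The theorem

We use the setting of Clarkson and Varadarajan [CV]. Let $S$ be a collection of $n$ subsets of a set $U$, called *objects*, and let $b\ge1$ be an integer. A *configuration system* is a finite set of *configurations* $\sigma$. Each has

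- a *region*, which is a subset of $U$;
- a *defining set* $D(\sigma)$ of at most $b$ objects;
- a *conflict set* $K(\sigma)$, which contains every object that meets the region, and possibly other objects.

For $R\subseteq S$, put
$$\mathcal F(R)=\{\sigma:\ D(\sigma)\subseteq R,\ K(\sigma)\cap R=\emptyset\}.$$
The system is *complete* if, for every $R\subseteq S$, each point not covered by $R$ lies in the region of some $\sigma\in\mathcal F(R)$. Let
$$f(r)=\mathbb E\,|\mathcal F(R)|,\qquad R\text{ a uniformly random }r\text{-element subset of }S.$$

We allow $S$ to contain several copies of an object. Counts and random choices are then made with multiplicity, while $\mathcal F(R)$ depends only on which objects occur in $R$. Copies are needed only in Section 4.

A point is *heavy* if it lies in at least $n/r$ members of $S$. A *$1/r$-net* is a subcollection of $S$ that covers every heavy point.

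**The scan.** List $S$ in a uniformly random order $s_1,\dots,s_n$. Keep $s_i$ if it contains a heavy point not covered by $s_1,\dots,s_{i-1}$. Let $N$ be the set of kept objects.

The set $N$ is always a $1/r$-net, because the first object containing any given heavy point is kept.

**Theorem 1.** *Consider a complete configuration system and an integer $r$ with $2b\le r\le n$. For every integer $\lambda\ge 2b$,*
$$\mathbb E|N|\ \le\ \lambda r+2(2\lambda)^b e^{1-\lambda}f(r).$$
*In particular, there is a $1/r$-net of size*

*(a) $O_b(r+f(r))$, and even*

*(b) $O_b\big(r\log(2+f(r)/r)\big)$.*

Part (a) is the main theorem of [CV] (Theorem 2.2 of the arXiv version). There the bound is written $O(f(r))$, under the convention $f(r)\ge r$ made in the introduction. Some such convention is needed. For example, let $|U|=n$, and let the objects and the regions be the singletons, with empty defining sets. Then $f(n)=0$, but the only $1/n$-net is $S$.

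Theorem 1 drops the hypothesis of [CV] that "likely ε-nets" exist for all subsets of $S$. It uses only the single value $f(r)$, with no monotonicity or growth assumption on $f$.

## 2. Earlier proofs, and what is new

I know of three earlier approaches.

**Sample and repair.** Clarkson and Varadarajan, following Chazelle and Friedman [CF] and Matoušek [Ma], take a random sample and build a second net inside each of its regions. They need the ε-net theorem [Cl, HW] for the second nets, and the Clarkson–Shor moment bound [CS] for their total size. Aronov, Ezra and Sharir [AES] obtained the bound (b), for worst-case complexity functions, by enlarging the first sample. They use the ε-net theorem and the exponential decay lemma. Varadarajan [V1] obtained a related improvement.

**Quasi-uniform sampling.** Varadarajan [V2] and Chan, Grant, Könemann and Sharpe [CGKS] thin out the family in repeated rounds of sampling and repair. This method also handles costs, and works for all set systems of small shallow-cell complexity.

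**Packings.** The simplest earlier general proof that I know is that of Mustafa, Dutta and Ghosh [MDG], refined in [KZ]. It splits the ranges into dyadic size classes and takes a maximal packing in each class. It bounds the packings by the shallow version of Haussler's packing lemma, and applies the ε-net theorem inside each member of each packing. The proofs of linear bounds in [PR, HKSS, KS] also combine packings with the ε-net theorem. Mustafa [Mu] gave a simple algorithm attaining the optimal bounds.

**What is new** is the analysis in Section 3, which needs none of these tools. Its probabilistic content is two one-step estimates, each of which only counts the outcomes of one uniform choice. There is one random order, no second-level net, and no classification of ranges or regions by size beyond a single threshold. The asymptotic bounds are the known ones, and I do not reprove the extensions to costs or to shallow-cell complexity.

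**Credit for the ingredients.** The scan is essentially the selective sampling rule of Cohn, Atlas and Ladner [CAL]. Kupavskii and Zhivotovskiy [KZ] apply that rule to ε-nets and state a different bound, in terms of Alexander's capacity. Estimate (1) below is standard backwards analysis [Se]. Comparing the forward and backward views of one insertion is familiar from [CMS, GW]. Har-Peled [HP] constructs cuttings by a randomized incremental process that refines only cells with large conflict lists.

## 3. Proof of Theorem 1

Put $t=\lambda r$. We may assume $t<n$, since otherwise $|N|\le n\le\lambda r$.

Call a configuration *heavy* if it conflicts with at least $n/r$ members of $S$. Let $R_i=\{s_1,\dots,s_i\}$, and let $H_i$ be the set of heavy configurations in $\mathcal F(R_i)$. At step $i$, the members of $H_i\setminus H_{i-1}$ are *born* and the members of $H_{i-1}\setminus H_i$ *die*. Write
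$$h_i=\mathbb E|H_i|,\qquad \beta_i=\mathbb E|H_i\setminus H_{i-1}|,\qquad \delta_i=\mathbb E|H_{i-1}\setminus H_i|.$$

**Every kept object causes a death.** Suppose $s_i$ contains a heavy point $p$ not covered by $R_{i-1}$. By completeness, $p$ lies in the region of some $\sigma\in\mathcal F(R_{i-1})$. Every object containing $p$ conflicts with $\sigma$. So $\sigma$ is heavy, and it dies at step $i$.

**Births are rare.** Condition on the unordered collection $R_i$. This fixes $H_i$, and $s_i$ is uniform among the $i$ members of $R_i$. A given $\sigma\in H_i$ is born at step $i$ only if $s_i$ is the sole copy in $R_i$ of an object of $D(\sigma)$. This has probability at most $b/i$. Hence
$$\beta_i\le \frac bi\,h_i\qquad(1\le i\le n).\tag{1}$$

**Deaths are frequent.** Condition on $R_i$ again. A given $\sigma\in H_i$ conflicts with at least $n/r$ members of $S$, none of them in $R_i$. With probability at least $1/r$, the next object $s_{i+1}$ is one of them, and then $\sigma$ dies. Hence
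$$\delta_{i+1}\ge\frac1r\,h_i\qquad(0\le i<n).\tag{2}$$

**Counting the deaths.** For $t\le i<n$ we have $i\ge 2br$, so (1) and (2) give $\beta_i\le\delta_{i+1}/2$. Let $\Delta=\delta_{t+1}+\dots+\delta_n$. A configuration that dies after step $t$ either belongs to $H_t$ or is born at one of the steps $t+1,\dots,n-1$. Therefore
$$\Delta\ \le\ h_t+\sum_{i=t+1}^{n-1}\beta_i\ \le\ h_t+\frac\Delta2,$$
and so $\Delta\le2h_t$. At most $t$ objects are kept in the first $t$ steps, and each object kept later causes a death at its own step. Thus
$$\mathbb E|N|\ \le\ t+2h_t.\tag{3}$$

**From $h_t$ to $f(r)$.** Both $h_i-\beta_i$ and $h_{i-1}-\delta_i$ equal $\mathbb E|H_{i-1}\cap H_i|$. So (1) and (2) give
$$\Big(1-\frac bi\Big)h_i\ \le\ \Big(1-\frac1r\Big)h_{i-1}.$$
Apply this for $i=r+1,\dots,t$. The product of the factors $i/(i-b)$ telescopes, and we get
$$h_t\ \le\ \frac{t(t-1)\cdots(t-b+1)}{r(r-1)\cdots(r-b+1)}\Big(1-\frac1r\Big)^{t-r}h_r\ \le\ (2\lambda)^b e^{1-\lambda}f(r).\tag{4}$$
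The last step uses $r-b\ge r/2$ and $h_r\le f(r)$. Together, (3) and (4) are the inequality of the theorem.

For (a), take $\lambda=2b$.

For (b), take $\lambda=2b+\lceil2\ln(1+f(r)/r)\rceil$. Then $e^{-\lambda/2}f(r)\le r$ and $\lambda^be^{-\lambda/2}=O_b(1)$, so $\mathbb E|N|\le\lambda r+O_b(r)$. ∎

**Remark.** When $2br<n$, inequality (3) alone gives a $1/r$-net of size at most
$$2br+2f(2br).$$
This already proves the Clarkson–Varadarajan bound for the usual complexity estimates, such as $f(j)=O(j)$ or $f(j)=O(j\log\log j)$. Inequality (4) serves only to handle arbitrary $f$ and to obtain (b).

## 4. Set cover

Clarkson and Varadarajan deduce that if a set $M\subseteq U$ can be covered by $c$ objects, then a cover of size $O(f(c))$ can be found efficiently [CV, Theorem 2.3]. Their deduction applies the net theorem to a reweighted copy of $S$, so the complexity bound must also hold for that copy. A worst-case bound over subfamilies ensures this.

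We give the deduction in full. The connection between nets and covers is due to Brönnimann and Goodrich [BG], and we use the linear programming form of Even, Rawitz and Shahar [ERS]. The input is the incidence matrix of $M$ and $S$. If $M$ is infinite, one point for each incidence pattern suffices.

**Corollary 2.** *Fix $b$, and consider a complete configuration system. Let $c\ge1$ be the least number of objects that cover $M$. Suppose that $|\mathcal F(R)|\le g$ for every $R\subseteq S$ with $|R|\le c$. Then a randomized polynomial-time algorithm finds a cover of $M$ of expected size*
$$O_b\big(c\log(2+g/c)\big),$$
*and in particular of expected size $O_b(c+g)$. It is enough that $g$ bounds the expectation $f(c)$ for the reweighted collection $S'$ defined below.*

*Proof.* First try all subcollections of fewer than $2b$ objects. This finds an optimal cover if $c<2b$, so assume $c\ge2b$. Compute a rational optimal solution of the linear program
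$$\min\sum_{s\in S}x_s\qquad\text{subject to}\qquad x\ge0,\quad\sum_{s\ni p}x_s\ge1\ \text{ for all }p\in M.$$
Its value $\tau$ satisfies $1\le\tau\le c$.

Order the objects with $x_s>0$ by repeatedly choosing a remaining one with probability proportional to $x_s$. Output each object that covers a point of $M$ not covered by the earlier objects. This takes polynomial time, and the output covers $M$.

For the analysis, let $q\ge c$ be a common denominator of the $x_s$, and let $S'$ contain $qx_s$ copies of each object $s$. Its size $n'=q\tau$ satisfies $c\le n'\le qc$. Discard the configurations defined using an object absent from $S'$, and delete the absent objects from all conflict sets. This leaves $\mathcal F(R)$ unchanged for $R\subseteq S'$, so we have a complete system on $S'$ with $f(c)\le g$.

Every point of $M$ lies in at least $q\ge n'/c$ members of $S'$, so it is heavy for $r=c$. In a uniformly random order of $S'$, the first copies of the objects appear in an order distributed exactly as the algorithm's order. Under this coupling, every object output by the algorithm is kept by the scan of $S'$. Theorem 1, with $r=c$ and $\lambda$ chosen as for (b), bounds the expected number of kept objects. ∎

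By Markov's inequality, the smallest cover from $k$ independent runs is within twice the expected size with probability at least $1-2^{-k}$. The algorithm never computes a region or a conflict set; these appear only in the analysis.

## References

- [AES] B. Aronov, E. Ezra, M. Sharir. Small-size ε-nets for axis-parallel rectangles and boxes. *SIAM J. Comput.* 39 (2010).
- [BG] H. Brönnimann, M. T. Goodrich. Almost optimal set covers in finite VC-dimension. *Discrete Comput. Geom.* 14 (1995).
- [CAL] D. Cohn, L. Atlas, R. Ladner. Improving generalization with active learning. *Machine Learning* 15 (1994).
- [CF] B. Chazelle, J. Friedman. A deterministic view of random sampling and its use in geometry. *Combinatorica* 10 (1990).
- [CGKS] T. M. Chan, E. Grant, J. Könemann, M. Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. *SODA* 2012.
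- [Cl] K. L. Clarkson. New applications of random sampling in computational geometry. *Discrete Comput. Geom.* 2 (1987).
- [CMS] K. L. Clarkson, K. Mehlhorn, R. Seidel. Four results on randomized incremental constructions. *Comput. Geom.* 3 (1993).
- [CS] K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989).
- [CV] K. L. Clarkson, K. Varadarajan. Improved approximation algorithms for geometric set cover. *Discrete Comput. Geom.* 37 (2007). arXiv:cs/0501045.
- [ERS] G. Even, D. Rawitz, S. Shahar. Hitting sets when the VC-dimension is small. *Inform. Process. Lett.* 95 (2005).
- [GW] B. Gärtner, E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.* 25 (2001).
- [HKSS] S. Har-Peled, H. Kaplan, M. Sharir, S. Smorodinsky. ε-Nets for halfspaces revisited. arXiv:1410.3154.
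- [HP] S. Har-Peled. Constructing planar cuttings in theory and practice. *SIAM J. Comput.* 29 (2000).
- [HW] D. Haussler, E. Welzl. ε-Nets and simplex range queries. *Discrete Comput. Geom.* 2 (1987).
- [KS] C. Keller, S. Smorodinsky. New sufficient conditions for linear-sized epsilon-nets and $(p,2)$-theorems. arXiv:2507.07269.
- [KZ] A. Kupavskii, N. Zhivotovskiy. When are epsilon-nets small? arXiv:1711.10414.
- [Ma] J. Matoušek. Reporting points in halfspaces. *Comput. Geom.* 2 (1992).
- [MDG] N. H. Mustafa, K. Dutta, A. Ghosh. A simple proof of optimal epsilon nets. *Combinatorica* 38 (2018).
- [Mu] N. H. Mustafa. Computing optimal epsilon-nets is as easy as finding an unhit set. *ICALP* 2019.
- [PR] E. Pyrga, S. Ray. New existence proofs for ε-nets. *SoCG* 2008.
- [Se] R. Seidel. Backwards analysis of randomized geometric algorithms. In *New Trends in Discrete and Computational Geometry*, Springer, 1993.
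- [V1] K. Varadarajan. Epsilon nets and union complexity. *SoCG* 2009.
- [V2] K. Varadarajan. Weighted geometric set cover via quasi-uniform sampling. *STOC* 2010.
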